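\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pom}{\partial\Omega}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\JN}{\mathrm{JN}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
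\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{Upper Ahlfors regularity characterizes Varopoulos extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the open sets in which the extension theorem of Varopoulos holds. Let $\Omega \subset \ree$ be any open set, and let $\sigma$ be the restriction of $\Hc^n$ to the set of boundary points at which $\Omega$ has positive upper density. We show that every bounded Borel function on $\pom$ is the $\sigma$-a.e.\ boundary value of a smooth function $V$ for which $|\nabla V(Y)|\,dY$ is a Carleson measure if and only if $\sigma(B(x,r)) \lesssim r^n$. When this condition holds, all functions in $\BMO(\sigma)$ have such extensions, with convergence in non-tangential cones of every aperture, and there is a similar result for $L^p(\sigma)$. This removes the uniform rectifiability hypothesis of Hofmann and Tapiola and the pointwise John condition of Mourgoglou and Zacharopoulos, as well as the corkscrew condition and the lower Ahlfors bound that both works assume. In the complement of an upper Ahlfors regular closed set, we also identify exactly which functions can be extended.
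\end{abstract}

\maketitle

\tableofcontents

\section*{List of symbols}

\begin{tabular}{cl}
$\partial_+\Omega$ & boundary points where $\Omega$ has positive upper density, see \eqref{eq:plus} \\
$A$ & upper ADR constant of $\sigma$, see \eqref{eq:upper} \\
$\Cc(V)$ & Carleson norm of $|\nabla V|\,dY$, see \eqref{eq:carleson} \\
$\Gamma^m(x)$ & cone of aperture $m$ at $x$ (Definition \ref{def:limits}) \\
$[u]$, $u^*$ & growth norm and Lebesgue value of $u$ (Definition \ref{def:growth}) \\
$\BMO(\sigma)$, $\JN(\sigma)$ & spaces of boundary functions (Definitions \ref{def:bmo} and \ref{def:jn}) \\
$P(F;U)$, $\partial_e F$ & perimeter and essential boundary (Section \ref{sec:perimeter}) \\
$\D$, $M$ & dyadic cubes of $\ree$, maximal operator (Section \ref{sec:dyadic}) \\
$\delta$ & distance to $\pom$
\end{tabular}

\section{Introduction}

Varopoulos \cite{V1,V2} proved that a compactly supported function in $\BMO(\R^n)$ has a smooth extension $V$ to the upper half-space such that $|\nabla V(Y)|\,dY$ is a Carleson measure. The harmonic extension need not have this property, even for bounded data \cite{G}. Extensions of this kind, and their $L^p$ versions \cite{HR}, are now used to study boundary value problems in rough domains (see e.g.\ \cite{MZ,MP}), and several recent papers ask how much geometry they require. In this article, we give a necessary and sufficient condition.

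Let us recall what is known. Hofmann and Tapiola \cite[Theorems 1.1 and 1.2]{HT} extended bounded functions and compactly supported BMO functions to open sets that satisfy the corkscrew condition and have uniformly rectifiable boundary. Their extensions converge to the data in a one-sided non-tangential sense. In the first version of their paper, they conjectured that uniform rectifiability is also necessary when the boundary is Ahlfors--David regular (ADR). This was disproved by Bortz, Poggi, Tapiola and Tolsa \cite{BPTT} and by Mourgoglou and Zacharopoulos \cite{MZ}. In codimension one, the most general result that we know of is the following.

\begin{theorem*}[{\cite[Theorem 1.1]{MZ}}]
Let $\Omega \subset \ree$ be an open set with $n$-ADR boundary that satisfies the corkscrew condition and the pointwise John condition. Let $f \in \BMO(\pom)$, and if $\Omega$ does not satisfy the local John condition, assume that $f$ has compact support. Then there is $V \in C^\infty(\Omega)$ such that $\delta|\nabla V|$ is bounded, $|\nabla V(Y)|\,dY$ is a Carleson measure, and the Whitney averages of $V$ converge to $f$ quasi-non-tangentially almost everywhere.
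\end{theorem*}

The John conditions are connectivity hypotheses, and quasi-non-tangential convergence is a weakened form of non-tangential convergence; see \cite{MZ} for the definitions. Thus, for data of this kind, all these results assume Ahlfors regularity, the corkscrew condition, and either rectifiability or connectivity. We show that only the upper Ahlfors bound matters.

Throughout, $n \ge 1$ and $\Omega \subsetneq \ree$ is a non-empty open set. We write
\begin{equation}\label{eq:plus}
\partial_+\Omega \coloneqq \Big\{ x \in \pom \colon \limsup_{r \to 0} \frac{|B(x,r) \cap \Omega|}{r^{n+1}} > 0 \Big\}, \qquad \sigma \coloneqq \Hc^n\lfloor_{\partial_+\Omega}.
\end{equation}
No non-tangential cone accumulates at a point of $\pom \setminus \partial_+\Omega$. If $\Omega$ satisfies the corkscrew condition, or if it is the complement of a closed set of measure zero, then $\partial_+\Omega = \pom$ and $\sigma$ is the usual surface measure. We say that $\sigma$ is \emph{upper $n$-ADR} if
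\begin{equation}\label{eq:upper}
A \coloneqq \sup_{X \in \ree,\, r > 0} \frac{\sigma(B(X,r))}{r^n} < \infty.
\end{equation}
For $V \in W^{1,1}_\loc(\Omega)$, we set
\begin{equation}\label{eq:carleson}
\Cc(V) \coloneqq \sup_{x \in \pom,\, r > 0} \frac{1}{r^n} \iint_{B(x,r) \cap \Omega} |\nabla V(Y)| \, dY.
\end{equation}
In a general open set the cones may be empty, and then non-tangential convergence says nothing. We therefore say that $V$ \emph{converges to $c$ at $x$} if it does so both in the mean and in the cones of every aperture (Definition \ref{def:limits}). Our first result concerns bounded data.

\begin{theorem}\label{thm:bounded}
For every open set $\Omega$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] The measure $\sigma$ is upper $n$-ADR.
\item[(2)] There is a constant $C$ such that for every bounded Borel function $f$ on $\pom$ there is a function $\Phi$ satisfying
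\begin{enumerate}
\item[i)] $\Phi \in C^\infty(\Omega)$, and $|\nabla \Phi(X)| \le C \|f\|_{L^\infty(\sigma)}\, \delta(X)^{-1}$ for all $X \in \Omega$,
\item[ii)] $\|\Phi\|_{L^\infty(\Omega)} \le \|f\|_{L^\infty(\sigma)}$,
\item[iii)] $\Phi$ converges to $f(x)$ at $\sigma$-a.e.\ $x$,
\item[iv)] $\Cc(\Phi) \le C \|f\|_{L^\infty(\sigma)}$.
\end{enumerate}
\item[(3)] For every $g \in C_0(\ree)$ there is $V \in W^{1,1}_\loc(\Omega)$ such that $\Cc(V) < \infty$ and $V$ has approximate limit $g(x)$ at $\sigma$-a.e.\ $x$.
\end{enumerate}
The best constant in $(2)$ is comparable to $A$, with implicit constants depending only on $n$.
\end{theorem}

Our second result extends \cite[Theorem 1.2]{HT} to all of these open sets. The space $\BMO(\sigma)$ is defined with surface balls in the usual way, although $\sigma$ need not be doubling.

\begin{theorem}\label{thm:bmo}
Suppose that $\sigma$ is upper $n$-ADR. Then for every $f \in \BMO(\sigma)$ there is a function $V$ such that
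\begin{enumerate}
\item[i)] $V \in C^\infty(\Omega)$, and $|\nabla V(X)| \le C \|f\|_{\BMO}\, \delta(X)^{-1}$ for all $X \in \Omega$,
\item[ii)] $V$ converges to $f(x)$ at $\sigma$-a.e.\ $x$,
\item[iii)] $\Cc(V) \le C \|f\|_{\BMO}$.
\end{enumerate}
The constant $C$ depends only on $n$ and $A$. The same holds with $\JN(\sigma)$ in place of $\BMO(\sigma)$.
\end{theorem}

Here $\JN(\sigma)$ consists of the functions $f$ for which there are $\lambda > 0$ and constants $c_B$ such that
\begin{equation}\label{eq:jn}
\int_B \big( e^{|f - c_B|/\lambda} - 1 \big) \, d\sigma \le r^n \quad \text{for every ball } B = B(X,r) \subset \ree.
\end{equation}
The hypothesis of Theorem \ref{thm:bmo} cannot be weakened, by Theorem \ref{thm:bounded}. The class $\JN(\sigma)$ cannot be enlarged in general either:

\begin{theorem}\label{thm:trace}
Let $E \subset \ree$ be a non-empty closed set such that $\Hc^n\lfloor_E$ is upper $n$-ADR, let $\Omega = \ree \setminus E$, and let $f \colon E \to \R$ be a Borel function. Then $f \in \JN(\sigma)$ if and only if there is $V \in W^{1,1}_\loc(\Omega)$ with $\Cc(V) < \infty$ that has approximate limit $f(x)$ at $\sigma$-a.e.\ $x \in E$. Moreover, $\|f\|_{\JN} \approx \inf_V \Cc(V)$, with constants depending only on $n$ and $A$.
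\end{theorem}

Under the corkscrew condition, these results can be stated with non-tangential limits alone.

\begin{corollary}\label{cor:corkscrew}
Suppose that $\Omega$ satisfies the corkscrew condition. Call a Borel function $f$ on $\pom$ \emph{extendable} if there is $V \in C^\infty(\Omega)$ with $\Cc(V) < \infty$ such that, at $\Hc^n$-a.e.\ $x \in \pom$, $V$ tends to $f(x)$ in the cones of every aperture.
\begin{enumerate}
\item[i)] Every bounded Borel function is extendable if and only if $\Hc^n\lfloor_{\pom}$ is upper $n$-ADR.
\item[ii)] If $\Omega = \ree \setminus E$ for an $n$-ADR set $E$, then $f$ is extendable if and only if $f \in \BMO(E)$.
\end{enumerate}
\end{corollary}

The construction also gives $L^p$ extensions. These are due to Hyt\"onen and Ros\'en \cite{HR} in the half-space, and to Mourgoglou and Zacharopoulos \cite{MZ} in corkscrew domains with ADR boundary that satisfy the pointwise John condition.

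\begin{theorem}\label{thm:lp}
Suppose that $\sigma$ is upper $n$-ADR, and let $1 < p < \infty$. For every $f \in L^p(\sigma)$ there is $V \in C^\infty(\Omega)$ that converges to $f(x)$ at $\sigma$-a.e.\ $x$ and satisfies, for every $m > 1$,
\[
\Big\| \sup_{\Gamma^m(\cdot)} \big( |V| + \delta |\nabla V| \big) \Big\|_{L^p(\sigma)} + \Big\| \sup_{r > 0} \frac{1}{r^n} \iint_{B(\cdot,r) \cap \Omega} |\nabla V| \, dY \Big\|_{L^p(\sigma)} \le C \|f\|_{L^p(\sigma)}.
\]
The constant $C$ depends only on $n$, $A$, $p$ and $m$.
\end{theorem}

The proofs in \cite{HT,BPTT,MZ} iterate an $\eps$-approximation. This requires boundary traces of the approximators, and rectifiability or connectivity is used to produce them. We instead construct a function on all of $\ree$, without reference to $\Omega$, and regularize it only at the end. The main step is the following.

\begin{proposition}\label{prop:global}
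Let $S \subset \ree$ be a Borel set such that $\sigma = \Hc^n\lfloor_S$ satisfies \eqref{eq:upper}. For every $f \in \JN(\sigma)$ there is $u \in \BV_\loc(\ree)$ such that
\begin{enumerate}
\item[i)] $|Du|(B(X,r)) \le C \|f\|_{\JN}\, r^n$ for every ball $B(X,r)$, with $C = C(n,A)$,
\item[ii)] $\lim_{r \to 0} \fint_{B(x,r)} |u(Y) - f(x)| \, dY = 0$ for $\sigma$-a.e.\ $x$.
\end{enumerate}
\end{proposition}

For bounded $f$ we use a stopping time argument on Euclidean dyadic cubes, in which we stop only at cubes where $\sigma$ has large density. This replaces the lower Ahlfors bound. For unbounded $f$ we replace Garnett's decomposition lemma, used in \cite{V1,HT}, by a representation in the spirit of Coifman and Rochberg \cite{CR}, obtained from the factorization argument of Coifman, Jones and Rubio de Francia \cite{CJR}. Condition \eqref{eq:jn} and this use of factorization are modelled on Wolff's theorem on restrictions of weights (see \cite[Chapter IV]{GR} and \cite{KM}). For the necessity in Theorem \ref{thm:bounded}, we average extensions of data with random signs to obtain inner approximations of $\Omega$ with controlled perimeter. We then follow Chen, Li and Torres \cite[Theorem 3.1]{CLT}, who showed that a bounded open set has inner approximations of bounded perimeter exactly when $\Hc^n(\partial_+\Omega) < \infty$.

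Section \ref{sec:notation} contains the definitions and some preliminary lemmas, and Section \ref{sec:regularization} the regularization. We extend bounded functions in Section \ref{sec:bounded} and prove Theorem \ref{thm:bounded} in Section \ref{sec:necessity}. In Section \ref{sec:jn} we show that $\BMO(\sigma) \subset \JN(\sigma)$, and in Section \ref{sec:factorization} we prove Proposition \ref{prop:global} and Theorem \ref{thm:bmo}. Theorem \ref{thm:trace} and Corollary \ref{cor:corkscrew} are proved in Section \ref{sec:trace}, and Theorem \ref{thm:lp} in Section \ref{sec:lp}.

\section{Notation and basic definitions}\label{sec:notation}

We keep the following conventions.
\begin{enumerate}
\item[$\bullet$] Balls are open, and $\kappa B$ and $\kappa Q$ are concentric dilates of a ball $B$ or a cube $Q$. Dilated cubes are closed. We write $|F|$ for Lebesgue measure and $\delta(X) = \dist(X,\pom)$. The density of a set at a point always refers to Lebesgue measure.
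\item[$\bullet$] Implicit constants in $\lesssim$ and $\approx$ depend only on $n$, unless subscripts indicate further dependence. Functions are real valued.
\item[$\bullet$] In Sections \ref{sec:spaces}, \ref{sec:dyadic}, \ref{sec:bounded}, \ref{sec:jn} and \ref{sec:factorization}, $S \subset \ree$ is any Borel set such that $\sigma = \Hc^n\lfloor_S$ is non-zero and satisfies \eqref{eq:upper}. In the applications, $S = \partial_+\Omega$. If $\sigma = 0$, the zero function extends any data, so we ignore this case.
\end{enumerate}

\subsection{Boundary limits}

\begin{defin}[Cones and limits]\label{def:limits}
For $x \in \pom$ and $m > 1$, let $\Gamma^m(x) \coloneqq \{Y \in \Omega \colon |Y - x| < m\delta(Y)\}$. A function $V$ on $\Omega$ \emph{converges to $c$ at $x$} if
\[
\lim_{r \to 0} \frac{1}{r^{n+1}} \iint_{B(x,r) \cap \Omega} |V - c| \, dY = 0 \quad \text{and} \quad \lim_{r \to 0} \sup_{\Gamma^m(x) \cap B(x,r)} |V - c| = 0 \ \text{ for all } m > 1,
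\]
where $\sup \emptyset = 0$. It has \emph{approximate limit $c$ at $x$} if $\{Y \in \Omega \colon |V(Y) - c| > \eps\}$ has density $0$ at $x$ for every $\eps > 0$.
\end{defin}

Convergence implies the existence of the approximate limit, by Chebyshev's inequality. Approximate limits respect finite sums, composition with continuous functions, and uniform limits.

\begin{defin}[Growth norm and Lebesgue values]\label{def:growth}
For $u \in \BV_\loc(\ree)$, we set $[u] \coloneqq \sup_{X,r} r^{-n} |Du|(B(X,r))$. We write $u^*(x) = c$ if $\fint_{B(x,r)} |u - c| \, dY \to 0$ as $r \to 0$.
\end{defin}

\begin{defin}[ADR and corkscrew condition]
A closed set $E$ of positive diameter is \emph{$n$-ADR} if $C^{-1} r^n \le \Hc^n(E \cap B(x,r)) \le C r^n$ for $x \in E$ and $0 < r < \diam(E)$. The set $\Omega$ satisfies the \emph{corkscrew condition} if there are $c, r_0 > 0$ such that $B(x,r) \cap \Omega$ contains a ball of radius $cr$ whenever $x \in \pom$ and $0 < r < r_0$.
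\end{defin}

\subsection{Spaces of boundary functions}\label{sec:spaces}

\begin{defin}[BMO]\label{def:bmo}
Let $\langle f \rangle_B \coloneqq \fint_B f \, d\sigma$. The space $\BMO(\sigma)$ consists of those $f \in L^1_\loc(\sigma)$ for which
\[
\|f\|_{\BMO} \coloneqq \sup_B \fint_B |f - \langle f \rangle_B| \, d\sigma < \infty,
\]
the supremum being over the balls $B$ centered on $S$ with $\sigma(B) > 0$.
\end{defin}

\begin{defin}[JN]\label{def:jn}
For a Borel function $f$, we let $\|f\|_{\JN}$ be the infimum of those $\lambda > 0$ for which \eqref{eq:jn} holds with some constants $c_B$. We write $f \in \JN(\sigma)$ if $\|f\|_{\JN} < \infty$.
\end{defin}

If $\|f\|_{\JN} = 0$, then $f$ is constant $\sigma$-a.e. Integrating the distribution function, we see that if every ball $B = B(X,r)$ has a constant $c_B$ with
\begin{equation}\label{eq:tail}
\sigma(\{x \in B \colon |f(x) - c_B| > t\}) \le C_0\, r^n e^{-t/\lambda} \quad \text{for all } t > 0,
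\end{equation}
then $\|f\|_{\JN} \le (1 + C_0)\lambda$.

\subsection{Sets of finite perimeter}\label{sec:perimeter}

For a measurable set $F$ and an open set $U$, let $P(F;U) \coloneqq |D1_F|(U) \in [0,\infty]$. Let $\partial_e F$ be the set of points at which $F$ has neither density $0$ nor density $1$. We use the lower semicontinuity of the total variation under $L^1_\loc$ convergence, and the following classical results (see \cite[4.5.6 and 4.5.11]{F} and \cite[Chapter 5]{EG}).
\begin{enumerate}
\item[(P1)] (De Giorgi, Federer) $P(F;U) = \Hc^n(\partial_e F \cap U)$. In particular, if one side is finite, then so is the other.
\item[(P2)] (Coarea formula) $\int_\R P(\{V > t\};U) \, dt = \iint_U |\nabla V| \, dY$ for $V \in W^{1,1}_\loc(U)$.
\item[(P3)] (Isoperimetric inequality) $\min(|B \cap F|, |B \setminus F|) \lesssim r\, P(F;B)$ for every ball $B$ of radius $r$.
\end{enumerate}
The next lemma is a form of the boxing inequality of Gustin \cite{Gu}.

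\begin{lemma}\label{lem:boxing}
Let $G$ be measurable, $U$ open and $\rho > 0$. Let $Z$ be a set such that, for every $x \in Z$, $G$ has density $1$ at $x$, $B(x,\rho) \subset U$ and $|G \cap B(x,\rho)| \le \frac12 |B(x,\rho)|$. Then there are countably many balls $B_i = B(x_i,r_i)$, with $x_i \in Z$ and $r_i \le \rho$, such that
\[
|G \cap B_i| = \tfrac12 |B_i|, \qquad Z \subset \bigcup_i 5B_i, \qquad \sum_i r_i^n \lesssim P(G;U).
\]
\end{lemma}

\begin{proof}
By continuity, each $x \in Z$ has a radius $r_x \le \rho$ for which $G$ occupies exactly half of $B(x,r_x)$. Then $r_x^n \lesssim P(G;B(x,r_x))$ by (P3). The $5r$-covering lemma gives a disjoint subfamily with the required properties.
\end{proof}

\subsection{Dyadic cubes}\label{sec:dyadic}

Only countably many hyperplanes orthogonal to a given coordinate axis have positive $\sigma$-measure. We may therefore fix a translate $\D$ of the standard grid of half-open dyadic cubes in $\ree$ such that $\sigma(\partial Q) = 0$ for all $Q \in \D$. The side length of $Q$ is $\ell(Q)$.

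For a Borel function $g$ and $X \in \ree$, we set
\[
Mg(X) \coloneqq \sup_{r > 0} \frac{1}{r^n} \int_{B(X,r)} |g| \, d\sigma.
\]
For any Radon measure $\nu$, the centered Hardy--Littlewood maximal operator $M_\nu$ is bounded on $L^p(\nu)$ for $p > 1$, with norm depending only on $n$ and $p$ \cite[Theorem 2.19]{Ma}. Note that $Mg \le A\, M_\sigma g$. We also use the differentiation theorem for $\sigma$, both along centered balls and along dyadic cubes.

The following is a dyadic form of the standard upper density bound for Hausdorff measures.

\begin{lemma}\label{lem:dense}
There is $c_0 = c_0(n) > 0$ with the following property. Call $Q \in \D$ \emph{dense} if $\sigma(Q) \ge c_0 \ell(Q)^n$. Then $\sigma$-a.e.\ point lies in arbitrarily small dense cubes. In particular, $A \gtrsim 1$.
\end{lemma}

\begin{proof}
Let $Z_j$ be the set of points of $S \cap B(0,j)$ that lie in no dense cube of side length at most $2^{-j}$. A set $U$ with $0 < \diam(U) \le 2^{-j-1}$ meets at most $2^{n+1}$ dyadic cubes with side length in $(\diam(U), 2\diam(U)]$, and those that meet $Z_j$ are not dense. Hence $\sigma(Z_j \cap U) \lesssim c_0 \diam(U)^n$. By the definition of Hausdorff measure, $\sigma(Z_j) \le C(n) c_0 \Hc^n(Z_j) = C(n) c_0 \sigma(Z_j)$. Since $\sigma(Z_j) < \infty$, it follows that $\sigma(Z_j) = 0$ if $C(n) c_0 < 1$.
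\end{proof}

We call $\Fc \subset \D$ a \emph{Carleson family} with constant $C_\Fc$ if $\sum_{Q \in \Fc,\, Q \subset R} \ell(Q)^n \le C_\Fc\, \ell(R)^n$ for all $R \in \D$. In this case, for every ball $B(X,r)$,
\begin{equation}\label{eq:packing}
\sum_{\substack{Q \in \Fc,\ \ell(Q) \le r \\ 3Q \cap B(X,r) \neq \emptyset}} \ell(Q)^n \lesssim C_\Fc\, r^n,
\end{equation}
since the cubes in the sum lie in boundedly many dyadic cubes of side length comparable to $r$. The next lemma is the source of all our boundary convergence.

\begin{lemma}\label{lem:sparse}
Let $\Fc$ be a Carleson family, and set $h_\rho \coloneqq \sum_{Q \in \Fc,\, \ell(Q) \le \rho} 1_{3Q}$. For $\sigma$-a.e.\ $x$ there is $\rho > 0$ such that $h_\rho(x) = 0$ and $h_\rho^*(x) = 0$.
\end{lemma}

\begin{proof}
Let $K \ge 5$ be an integer. Since $\sigma(KQ) \lesssim A K^n \ell(Q)^n$, the sum of $\sigma(KQ)$ over those $Q \in \Fc$ with $\ell(Q) \le 1$ that lie in a given bounded set is finite. By the Borel--Cantelli lemma, $\sigma$-a.e.\ $x$ has the following property: for every $K$, there are only finitely many $Q \in \Fc$ with $\ell(Q) \le 1$ and $x \in KQ$.

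Fix such an $x$, and choose $\rho \le 1$ so that $x \notin 5Q$ whenever $Q \in \Fc$ and $\ell(Q) \le \rho$. Then $h_\rho(x) = 0$. Now fix $K$. If $r$ is small, then $B(x,r)$ misses $3Q$ for each of the finitely many $Q \in \Fc$ with $\ell(Q) \le \rho$ and $x \in KQ$. If $x \notin KQ$ and $3Q$ meets $B(x,r)$, then $\ell(Q) \le 2r/(K-3) \le r$. Thus, by \eqref{eq:packing},
\[
\iint_{B(x,r)} h_\rho \, dY \lesssim \frac{r}{K-3}\, C_\Fc\, r^n
\]
for all small $r$. Since $K$ is arbitrary, $h_\rho^*(x) = 0$.
\end{proof}

\section{Regularization}\label{sec:regularization}

We pass from $\ree$ to $\Omega$ with the mollifier of \cite[Section 3]{HT}. By \cite[Chapter VI, Theorem 2]{S}, there is $\beta \in C^\infty(\Omega)$ with $\delta \lesssim \beta \le \delta/8$ and $|\nabla \beta| \lesssim 1$. Fix a non-negative $\zeta \in C_c^\infty(B(0,1))$ with integral $1$. The \emph{regularization} of $u \in \BV_\loc(\ree)$ is
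\[
V(X) \coloneqq \frac{1}{\beta(X)^{n+1}} \iint \zeta\Big( \frac{X - Y}{\beta(X)} \Big) u(Y) \, dY, \qquad X \in \Omega.
\]

\begin{lemma}\label{lem:reg}
We have $V \in C^\infty(\Omega)$ and $\|V\|_{L^\infty} \le \|u\|_{L^\infty}$. Moreover:
\begin{enumerate}
\item[i)] $|\nabla V(X)| \lesssim [u]\, \delta(X)^{-1}$ for $X \in \Omega$.
\item[ii)] $\iint_{B(x,r) \cap \Omega} |\nabla V| \, dY \lesssim |Du|(B(x,2r))$ for $x \in \pom$ and $r > 0$. Hence $\Cc(V) \lesssim [u]$.
\item[iii)] If $x \in \pom$, $X \in \Gamma^m(x)$ and $c \in \R$, then
\[
|V(X) - c| + \delta(X) |\nabla V(X)| \lesssim m^{n+1} \fint_{B(x,2|X-x|)} |u - c| \, dY.
\]
\item[iv)] If $x \in \pom$ and $u^*(x) = c$, then $V$ converges to $c$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims are clear. Let $B_X \coloneqq B(X,\delta(X)/2)$. The kernel has integral $1$ in $Y$, it is $O(\delta(X)^{-n-1})$, and its gradient in $X$ is $O(\delta(X)^{-n-2})$. Therefore, for every $c$,
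\begin{equation}\label{eq:reg1}
|V(X) - c| + \delta(X) |\nabla V(X)| \lesssim \delta(X)^{-n-1} \iint_{B_X} |u - c| \, dY.
\end{equation}
This gives iii), since $B_X \subset B(x,2|X-x|)$. Taking $c$ to be the mean of $u$ over $B_X$ and using the Poincar\'e inequality, we get
\begin{equation}\label{eq:reg2}
|\nabla V(X)| \lesssim \delta(X)^{-n-1} |Du|(B_X),
\end{equation}
which gives i). If $Y \in B_X$, then $\delta(Y) \approx \delta(X)$ and $|X - Y| < \delta(Y)$. By Fubini's theorem, every Radon measure $\nu$ satisfies
\[
\iint_{B(x,r) \cap \Omega} \delta(X)^{-n-1} \nu(B_X) \, dX \lesssim \nu(B(x,2r)), \qquad x \in \pom.
\]
With $\nu = |Du|$ and \eqref{eq:reg2}, this proves ii). With $d\nu = |u - c|\,dY$ and \eqref{eq:reg1}, it proves the convergence in the mean in iv). The convergence in cones follows from iii).
\end{proof}

\begin{remark}
The kernel at any point of $B(X,\delta(X)/4)$ is supported in $B_X$. Hence \eqref{eq:reg2} holds with $\sup_{B(X,\delta(X)/4)} |\nabla V|$ on the left, and so do all Carleson estimates for our extensions. This is the form in which such estimates are stated in \cite{MZ}.
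\end{remark}

\section{Extension of bounded functions}\label{sec:bounded}

We start with indicator functions. Property iii) below is needed only for Theorem \ref{thm:lp}.

\begin{lemma}\label{lem:indicator}
For every Borel set $G \subset S$ there is $u \in \BV_\loc(\ree)$, with values in $\{0,1\}$, such that
\begin{enumerate}
\item[i)] $[u] \lesssim A$,
\item[ii)] $u^*(x) = 1_G(x)$ for $\sigma$-a.e.\ $x$,
\item[iii)] $r^{-n} |Du|(B) + \fint_B u \, dY \lesssim A\, M1_G(X)$ for every ball $B = B(X,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a dense cube $Q$ \emph{black} if $\sigma(Q \cap G) \ge \frac34 \sigma(Q)$, and \emph{white} if $\sigma(Q \cap G) \le \frac14 \sigma(Q)$. Let $\Fc_1$ consist of the maximal black cubes of side length at most $1$. Given $\Fc_j$, let $\Fc_{j+1}$ consist of the maximal cubes that lie in some $R \in \Fc_j$ and have the color opposite to that of $R$. Thus $\Fc_j$ is a disjoint family, black for odd $j$ and white for even $j$. Set $\Fc \coloneqq \bigcup_j \Fc_j$.

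If $R \in \Fc_j$ is black, then
\[
\sum_{Q \in \Fc_{j+1},\, Q \subset R} \sigma(Q) \le \tfrac43\, \sigma(R \setminus G) \le \tfrac13\, \sigma(R).
\]
The same bound holds for white $R$, using $R \cap G$ instead of $R \setminus G$. Hence $\sum_{Q \in \Fc,\, Q \subset R} \sigma(Q) \le \frac32 \sigma(R)$ for $R \in \Fc$. Applying this to the maximal cubes of $\Fc$ in an arbitrary $R \in \D$, and recalling that the cubes of $\Fc$ are dense, we get
\begin{equation}\label{eq:pack2}
\sum_{Q \in \Fc,\, Q \subset R} \ell(Q)^n \lesssim \sigma(R) \lesssim A\, \ell(R)^n.
\end{equation}
So $\Fc$ is a Carleson family with $C_\Fc \lesssim A$. We define
\[
u \coloneqq \sum_{j \ge 1} (-1)^{j-1} \sum_{Q \in \Fc_j} 1_Q.
\]
The series converges absolutely in $L^1_\loc$ by \eqref{eq:pack2}. The cubes of $\Fc$ that contain a given point form a chain $Q_1 \supsetneq Q_2 \supsetneq \cdots$ with $Q_j \in \Fc_j$. When the chain is finite, $u$ equals $1$ or $0$ at that point according to whether its length is odd or even. Let $u_t$ be the part of the sum with $\ell(Q) > t$. It also takes values in $\{0,1\}$, and it is constant on each dyadic cube with side length in $(t,2t]$.

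\smallskip
\noindent i) Let $B$ have radius $r$. It meets boundedly many dyadic cubes with side length in $(r,2r]$, so $|Du_r|(B) \lesssim r^n$. Also, $|D(u - u_r)|(B)$ is at most the sum of $\Hc^n(\partial Q)$ over those $Q \in \Fc$ with $\ell(Q) \le r$ whose closure meets $B$. This sum is $\lesssim A r^n$ by \eqref{eq:packing}. Since $A \gtrsim 1$, we obtain i).

\smallskip
\noindent ii) By Lemma \ref{lem:dense} and the differentiation theorem, $\sigma$-a.e.\ $x \in G$ lies in arbitrarily small black cubes, and $\sigma$-a.e.\ $x \notin G$ lies in arbitrarily small white cubes. Fix such an $x$ that lies on the boundary of no dyadic cube and satisfies the conclusion of Lemma \ref{lem:sparse} with some $\rho$. The chain at $x$ is finite, since $h_\rho(x) = 0$. If $x \in G$, the chain cannot be empty or end in a white cube, since a small black cube containing $x$ would force it to continue. Likewise, if $x \notin G$, it cannot end in a black cube. Hence $u_\rho(x) = u(x) = 1_G(x)$. Now $u_\rho$ is constant near $x$ and $|u - u_\rho| \le h_\rho$, so $u^*(x) = 1_G(x)$.

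\smallskip
\noindent iii) Consider the cubes $R \in \Fc_1$ whose closure meets $B$. If one of them has $\ell(R) > r$, then $R \subset B(X,C\ell(R))$ and $\sigma(R \cap G) \gtrsim \ell(R)^n$. Thus $M1_G(X) \gtrsim 1$, and iii) follows from i). Otherwise they all lie in $CB$ and have side length at most $r$. Then \eqref{eq:pack2} gives
\[
|Du|(B) + \frac1r \iint_B u \, dY \lesssim \sum_R \sigma(R) \lesssim \sigma(G \cap CB) \lesssim r^n M1_G(X). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $f \colon S \to [0,1]$ be a Borel function. There is $u \in \BV_\loc(\ree)$ such that $0 \le u \le 1$, $[u] \lesssim A$ and $u^* = f$ $\sigma$-a.e., and such that Lemma \ref{lem:indicator} iii) holds with $G = \{f > 0\}$.

Consequently, for every $f \in L^\infty(\sigma)$ there is $u$ with $|u| \le \|f\|_{L^\infty}$, $[u] \lesssim A \|f\|_{L^\infty}$ and $u^* = f$ $\sigma$-a.e.
\end{lemma}

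\begin{proof}
Using binary expansions, write $f = \sum_{k \ge 1} 2^{-k} 1_{G_k}$ with Borel sets $G_k \subset G$. Let $u_k$ be given by Lemma \ref{lem:indicator} for $G_k$, and set $u \coloneqq \sum_k 2^{-k} u_k$. The estimates can be summed, and the Lebesgue values pass to the sum because the series converges uniformly. The second claim follows by an affine change of the range.
\end{proof}

\section{Necessity of upper regularity and proof of Theorem \ref{thm:bounded}}\label{sec:necessity}

In this section, $\Omega$ is arbitrary and $\sigma = \Hc^n\lfloor_{\partial_+\Omega}$ is not assumed to be locally finite. We work under the following hypothesis.
\begin{enumerate}
\item[(E$_\Lambda$)] For every $g \in C_c^\infty(\ree)$ with $|g| \le 1$ there is $V \in W^{1,1}_\loc(\Omega)$ with $\Cc(V) \le \Lambda$ that has approximate limit $g(x)$ at $\sigma$-a.e.\ $x$.
\end{enumerate}
Replacing $V$ by $\max(-1,\min(V,1))$, we may assume that $|V| \le 1$. We fix $x_0 \in \pom$ and $R > 0$, and set $U \coloneqq B(x_0,2R)$. We first use the extensions to separate the boundary from most of $\Omega \cap U$.

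\begin{lemma}\label{lem:separate}
Assume \emph{(E$_\Lambda$)} and let $\eta > 0$. There is a measurable set $F \subset \Omega \cap U$ that has density $0$ at $\Hc^n$-a.e.\ point of $\pom \cap U$ and satisfies
\[
|(\Omega \cap U) \setminus F| \lesssim \eta, \qquad P(F;U) \lesssim \Lambda R^n + \eta.
\]
\end{lemma}

\begin{proof}
The functions $V \in W^{1,1}_\loc(\Omega)$ with $|V| \le 1$ and $\Cc(V) \le \Lambda$ form a totally bounded subset of $L^1(\Omega \cap U)$. Indeed, $\Omega \cap U$ is covered, up to a set of arbitrarily small measure, by finitely many balls compactly contained in it, and Rellich's theorem applies in each of them. We split these functions into finitely many classes, say $L$, each of diameter at most $\eta$ in $L^1(\Omega \cap U)$.

Let $\eps > 0$, and note that $L$ does not depend on $\eps$. Cover $U$ by finitely many closed cubes from a grid of side length $\eps$. Sort them into $2^{n+1}$ families so that, within each family, the doubled cubes have disjoint interiors. Consider one family $\{Q_i\}_{i=1}^N$. Choose smooth functions $\theta_i$ with $1_{Q_i} \le \theta_i \le 1_{2Q_i}$ and $|\nabla \theta_i| \lesssim 1/\eps$. For $s \in \{-1,1\}^N$, let $V_s$ be the function given by (E$_\Lambda$) for $g = \sum_i s_i \theta_i$, with $|V_s| \le 1$.

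By the pigeonhole principle, there is $\Ac \subset \{-1,1\}^N$ with $\#\Ac \ge 2^N/L$ such that all $V_s$, $s \in \Ac$, lie in the same class. Let $b_i$ be the average of $s_i$ over $s \in \Ac$. The coordinate functions $s \mapsto s_i$ are orthonormal for the uniform probability measure on $\{-1,1\}^N$. The $b_i$ are the coefficients of the function $(2^N/\#\Ac) 1_\Ac$ in this system, so Bessel's inequality gives
\[
\sum_{i=1}^N b_i^2 \le \frac{2^N}{\#\Ac} \le L.
\]
Hence $J \coloneqq \{i \colon |b_i| > 1/2\}$ has at most $4L$ elements. Fix $s^0 \in \Ac$ and set
\[
W_0 \coloneqq \frac{1}{\#\Ac} \sum_{s \in \Ac} |V_s - V_{s^0}| + \sum_{i \in J} \theta_i.
\]
If $i \notin J$, then at $\sigma$-a.e.\ point of $Q_i$ the first term has approximate limit
\[
\frac{1}{\#\Ac} \sum_{s \in \Ac} |s_i - s^0_i| = 1 - s_i^0 b_i \ge \frac12.
\]
If $i \in J$, the second term is continuous and equals $1$ on $Q_i$. In both cases, $\{Y \in \Omega \colon W_0(Y) < 1/4\}$ has density $0$ at $\sigma$-a.e.\ point of $Q_i$. Moreover,
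\[
\iint_{\Omega \cap U} W_0 \, dY \lesssim \eta + L\eps^{n+1}, \qquad \iint_{\Omega \cap U} |\nabla W_0| \, dY \lesssim \Lambda R^n + L\eps^n.
\]
We choose $\eps \le 1$ with $L\eps^n \le \eta$, and let $W$ be the sum of the functions $W_0$ over the $2^{n+1}$ families.

By (P2), there is $t \in (1/8,1/4)$ such that $F \coloneqq \{Y \in \Omega \cap U \colon W(Y) < t\}$ satisfies $P(F;\Omega \cap U) \lesssim \Lambda R^n + \eta$. By Chebyshev's inequality, $|(\Omega \cap U) \setminus F| \lesssim \eta$. The set $F$ has density $0$ at $\Hc^n$-a.e.\ point of $\partial_+\Omega \cap U$ by construction, and at every point of $\pom \setminus \partial_+\Omega$ because $F \subset \Omega$. Thus $\Hc^n((\partial_e F \cap U) \setminus \Omega) = 0$, and (P1) gives $P(F;U) = P(F;\Omega \cap U)$.
\end{proof}

The next proof is a local version of the argument in \cite[Theorem 3.1]{CLT}.

\begin{lemma}\label{lem:necessity}
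If \emph{(E$_\Lambda$)} holds, then $A \lesssim \Lambda$.
\end{lemma}

\begin{proof}
A ball that meets $\pom$ lies in a ball of twice the radius centered on $\pom$, so it suffices to show that $\sigma(B(x_0,R)) \lesssim \Lambda R^n$. Let $F_\eta$ be the sets from Lemma \ref{lem:separate}. As $\eta \to 0$, we have $1_{F_\eta} \to 1_\Omega$ in $L^1(U)$. By (P1) and lower semicontinuity,
\[
\Hc^n(\partial_e \Omega \cap U) = P(\Omega;U) \lesssim \Lambda R^n.
\]
The remaining points of $\partial_+\Omega \cap B(x_0,R)$ form the set $Z$ of points in $\pom \cap B(x_0,R)$ at which $\Omega$ has density $1$. The set $G_\eta \coloneqq (\Omega \cap U) \setminus F_\eta$ has density $1$ at $\Hc^n$-a.e.\ point of $Z$, and
\[
|G_\eta| \lesssim \eta, \qquad P(G_\eta;U) \le P(\Omega;U) + P(F_\eta;U) \lesssim \Lambda R^n + \eta.
\]
For small $\eta$, Lemma \ref{lem:boxing} applies with $\rho = C\eta^{1/(n+1)} \le R$. It covers $Z$, up to an $\Hc^n$-null set, by balls of radii $5r_i \le 5\rho$ with $\sum_i r_i^n \lesssim \Lambda R^n + \eta$. Letting $\eta \to 0$, we get $\Hc^n(Z) \lesssim \Lambda R^n$.
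\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Assume (1). Apply Lemma \ref{lem:bounded} with $S = \partial_+\Omega$, and let $\Phi$ be the regularization of $u$. By Lemma \ref{lem:reg}, (2) holds with $C \lesssim A$. Conversely, (2) implies (E$_C$), so $A \lesssim C$ by Lemma \ref{lem:necessity}. It is clear that (2) implies (3).

Finally, assume (3). Consider the pairs $(g,V)$, with $g \in C_0(\ree)$ and $V \in L^\infty(\Omega) \cap W^{1,1}_\loc(\Omega)$, such that $\Cc(V) < \infty$ and $V$ has approximate limit $g(x)$ at $\sigma$-a.e.\ $x$. They form a Banach space with the norm $\|g\|_{L^\infty} + \|V\|_{L^\infty} + \Cc(V)$, since approximate limits pass to uniform limits. By (3) and truncation, the bounded linear map $(g,V) \mapsto g$ is onto $C_0(\ree)$. The open mapping theorem gives (E$_\Lambda$) for some $\Lambda < \infty$, and (1) follows from Lemma \ref{lem:necessity}.
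\end{proof}

\section{A John--Nirenberg inequality}\label{sec:jn}

For non-doubling measures, the John--Nirenberg inequality depends on the family of sets used to define BMO, and it can fail \cite{MMNO}. We show that in our setting it holds with $r^n$ in place of $\sigma(B)$. The proof compares upper and lower level sets through a quantity of the kind used by Garnett and Jones \cite{GJ}.

\begin{lemma}\label{lem:jn}
We have $\|f\|_{\JN} \lesssim A \|f\|_{\BMO}$ for every $f \in \BMO(\sigma)$.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to show that $\|f\|_{\JN} \lesssim A$ if $\|f\|_{\BMO} \le 1$. Distinct spheres intersect in an $\Hc^n$-null set, so only countably many spheres have positive $\sigma$-measure. Hence, for $\sigma$-a.e.\ $x \in S$, the function $r \mapsto \langle f \rangle_{B(x,r)}$ is defined and continuous on $(0,\infty)$ and tends to $f(x)$ as $r \to 0$. Call such points \emph{regular}. For any ball $B$ and $a, b \in \R$, set
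\[
\Theta(B,a,b) \coloneqq \min\big( \sigma(B \cap \{f \le a\}),\ \sigma(B \cap \{f \ge b\}) \big).
\]
We claim that if $K \ge 2$ and $b - a \ge 2K$, then
\begin{equation}\label{eq:theta}
\Theta(B,a,b) \le \frac{C(n)}{K}\, \Theta(3B,\, a + 2K,\, b - 2K).
\end{equation}
By the symmetry $f \mapsto -f$, it is enough to bound $\Theta(B,a,b)$ by $C(n) K^{-1} \sigma(3B \cap H)$, where $H \coloneqq \{f \ge b - 2K\}$. If $\Delta$ is a ball centered at a regular point and $\langle f \rangle_\Delta \ge b - K$, then Chebyshev's inequality gives $\sigma(\Delta \setminus H) \le \sigma(\Delta)/K$, and so
\begin{equation}\label{eq:half}
\sigma(\Delta) \le 2 \sigma(\Delta \cap H).
\end{equation}
Let $r$ be the radius of $B$. There are two cases.
\begin{enumerate}
\item[1)] Some regular $x \in B$ has $\langle f \rangle_\Delta \ge b - K$ for $\Delta = B(x,2r)$. Then $B \subset \Delta \subset 3B$, and $\langle f \rangle_\Delta - f \ge K$ on $\{f \le a\}$. By Chebyshev's inequality and \eqref{eq:half},
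\[
\sigma(B \cap \{f \le a\}) \le \frac{\sigma(\Delta)}{K} \le \frac2K\, \sigma(3B \cap H).
\]
\item[2)] There is no such point. By continuity, every regular $x \in B$ with $f(x) \ge b$ is then the center of a ball $\Delta_x \subset 3B$ with $\langle f \rangle_{\Delta_x} = b - K$. As before,
\[
\sigma(\Delta_x \cap \{f \ge b\}) \le \frac{\sigma(\Delta_x)}{K} \le \frac2K\, \sigma(\Delta_x \cap H).
\]
The Besicovitch covering theorem gives $\sigma(B \cap \{f \ge b\}) \lesssim K^{-1} \sigma(3B \cap H)$.
\end{enumerate}
This proves \eqref{eq:theta}. Fix $K = K(n)$ with $C(n)/K \le 3^{-n}/2$. For $b > a$, we apply \eqref{eq:theta} $j = \lfloor (b-a)/(4K) \rfloor$ times and obtain
\[
\Theta(B,a,b) \le 2^{-j} 3^{-jn} \sigma(3^j B) \le 2^{-j} A r^n.
\]
If $\sigma(B) > 0$, let $c_B$ be a median of $f$ on $B$ with respect to $\sigma$. For $t > 0$ we have
\[
\sigma(B \cap \{f \ge c_B + t\}) \le \tfrac12 \sigma(B) \le \sigma(B \cap \{f \le c_B\}),
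\]
so the left side equals $\Theta(B,c_B,c_B + t)$. Treating $\{f \le c_B - t\}$ in the same way, we get $\sigma(B \cap \{|f - c_B| \ge t\}) \le 4A r^n 2^{-t/(4K)}$. This is \eqref{eq:tail}, and the lemma follows.
\end{proof}

\begin{remark}
The two norms are not comparable in general. Let $S$ consist of a sphere of radius $1$ and a disjoint sphere of small radius $\rho$ outside it, at distance $1$, so that $A \approx 1$. Let $f = \log(1/\rho)$ on the small sphere and $f = 0$ on the large one. Then $\|f\|_{\JN} \le 2$. On the other hand, a ball that contains equal areas of the two spheres shows that $\|f\|_{\BMO} \ge \frac12 \log(1/\rho)$. We also note that Tolsa's space $\mathrm{RBMO}(\sigma)$ is contained in $\JN(\sigma)$, by the John--Nirenberg inequality of \cite{T}.
\end{remark}

\section{Factorization and proof of Theorem \ref{thm:bmo}}\label{sec:factorization}

We write a function in $\JN(\sigma)$ as a difference of logarithms of weights that satisfy an $A_1$-type condition, and then extend these logarithms up to a bounded error. The first step follows \cite{CJR}.

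\begin{lemma}\label{lem:factor}
If $\|f\|_{\JN} < 1$, there are Borel functions $w_1, w_2$, positive and finite $\sigma$-a.e., such that
\[
f = 2\log w_1 - 2\log w_2 \quad \text{and} \quad Mw_i \lesssim_A w_i \qquad \sigma\text{-a.e.}
\]
\end{lemma}

\begin{proof}
Set $w \coloneqq e^{f/2}$ and $d\nu \coloneqq w\,d\sigma$. For a ball $B = B(X,r)$, let $v \coloneqq e^{-c_B/2} w$. By \eqref{eq:jn} with $\lambda = 1$, both $\int_B v \, d\sigma$ and $\int_B v^{-2} \, d\sigma$ are at most $(1 + A) r^n$. If $\sigma(B) > 0$, H\"older's inequality gives
\[
\frac{1}{r^n} \int_B |g| \, d\sigma \le \Big( \frac{1}{r^n} \int_B |g|^{3/2} v \, d\sigma \Big)^{2/3} \Big( \frac{1}{r^n} \int_B v^{-2} \, d\sigma \Big)^{1/3} \le (1 + A) \Big( \fint_B |g|^{3/2} \, d\nu \Big)^{2/3}.
\]
Thus $Mg \le (1 + A) (M_\nu |g|^{3/2})^{2/3}$. Since $M_\nu$ is bounded on $L^{4/3}(\nu)$, the operator $M$ is bounded on $L^2(w\,d\sigma)$. Replacing $f$ by $-f$, we see that it is also bounded on $L^2(w^{-1} d\sigma)$. Therefore
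\[
Tg \coloneqq w^{1/2} M(w^{-1/2} g) + w^{-1/2} M(w^{1/2} g)
\]
satisfies $\|Tg\|_{L^2(\sigma)} \le K \|g\|_{L^2(\sigma)}$ for some $K = K(n,A)$.

Take a strictly positive $g_0 \in L^2(\sigma)$ and set $h \coloneqq \sum_{j \ge 0} (2K)^{-j} T^j g_0$. Then $h \in L^2(\sigma)$ and $h > 0$. Since $T$ is countably subadditive on non-negative functions, $Th \le 2Kh$. Hence $w_1 \coloneqq w^{1/2} h$ and $w_2 \coloneqq w^{-1/2} h$ satisfy $Mw_i \le 2K w_i$, and $w_1/w_2 = w$.
\end{proof}

The function in the next lemma is a discrete version of $\log Mw$.

\begin{lemma}\label{lem:log}
Let $w$ be a Borel function such that $0 < w < \infty$ and $Mw \le Kw$ $\sigma$-a.e. There is $u \in \BV_\loc(\ree)$ with $[u] \lesssim 1$ such that, for $\sigma$-a.e.\ $x$, the value $u^*(x)$ exists and $|u^*(x) - \log w(x)| \le C(n,K)$.
\end{lemma}

\begin{proof}
Since $Mw$ is finite at some point, $d\mu \coloneqq w\,d\sigma$ is a non-zero Radon measure. For $Q \in \D$, let $\varphi_Q \coloneqq (1 - \dist(\cdot,Q)/\ell(Q))_+$. Then $1_Q \le \varphi_Q \le 1_{3Q}$, the function $\varphi_Q$ is $\ell(Q)^{-1}$-Lipschitz, and $\varphi_Q \le \varphi_R$ if $Q \subset R$. For $k \in \Z$, set
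\[
\Ec_k \coloneqq \{Q \in \D \colon \mu(Q) > 2^{nk} \ell(Q)^n\}, \qquad \psi_k \coloneqq \sup_{Q \in \Ec_k} \varphi_Q.
\]
If $\Ec_k$ contains an infinite increasing chain of cubes, then $\psi_k \equiv 1$, and we put $\Fc_k \coloneqq \emptyset$. Otherwise, we let $\Fc_k$ consist of the maximal cubes of $\Ec_k$, so that $\psi_k = \sup_{Q \in \Fc_k} \varphi_Q$. We shall show that a constant multiple of
\begin{equation}\label{eq:u}
u \coloneqq \sum_{k \ge 1} \psi_k - \sum_{k \le 0} (1 - \psi_k)
\end{equation}
has the required properties.

\smallskip
\noindent\emph{Step 1: packing.} If $Q \in \Fc_k$, its parent is not in $\Ec_k$, and so
\[
2^{nk} < \frac{\mu(Q)}{\ell(Q)^n} \le 2^{n(k+1)}.
\]
Thus no cube belongs to two of the families $\Fc_k$. Let $\Fc \coloneqq \bigcup_k \Fc_k$, and let $R \in \D$ with $\mu(R) > 0$. If some cube of $\Fc_k$ is strictly contained in $R$, then $R \notin \Ec_k$, that is, $2^{-nk} \mu(R) \le \ell(R)^n$. The cubes of $\Fc_k$ are pairwise disjoint, so
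\[
\sum_{Q \in \Fc,\, Q \subsetneq R} \ell(Q)^n \le \sum_{k \colon 2^{-nk} \mu(R) \le \ell(R)^n} 2^{-nk} \mu(R) \le 2\ell(R)^n.
\]
A cube with $\mu(R) = 0$ contains no cube of $\Fc$. Hence $\Fc$ is a Carleson family with $C_\Fc \le 3$.

\smallskip
\noindent\emph{Step 2: convergence of \eqref{eq:u} in $L^1_\loc$.} The constants in this step may depend on $\mu$ and on the sets that we fix. Fix $Q_0 \in \D$ with $\mu(Q_0) > 0$. For all sufficiently negative $k$, the family $\Ec_k$ contains an ancestor of $Q_0$ with side length at least $c2^{-k}$. Then $1 - \psi_k \le c^{-1} 2^k \dist(\cdot,Q_0)$, and the second series converges locally uniformly.

Next, fix a ball $B_0$ and a point $x_0$ with $Mw(x_0) < \infty$. If $\ell(Q) \ge 1$ and $3Q$ meets $B_0$, then $Q \subset B(x_0,C\ell(Q))$, and so $\mu(Q) \le C'\ell(Q)^n$. For large $k$, no such cube belongs to $\Ec_k$. In particular, $\Ec_k$ contains no infinite increasing chain, and on $B_0$ we have $\psi_k \le \sum_{Q \in \Fc_k,\, \ell(Q) < 1} 1_{3Q}$. By Step 1, the first series converges in $L^1(B_0)$.

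\smallskip
\noindent\emph{Step 3: the gradient.} The Lipschitz bound for $\varphi_Q$ and lower semicontinuity give, for every ball $B$ of radius $r$,
\[
|Du|(B) \le \sum_k |D\psi_k|(B) \le \sum_{Q \in \Fc} \frac{|3Q \cap B|}{\ell(Q)}.
\]
The cubes with $\ell(Q) \le r$ contribute $O(r^n)$, by \eqref{eq:packing}. For each dyadic side length $\ell > r$ there are boundedly many non-zero terms, each of size $O(r^{n+1}/\ell)$. Hence $[u] \lesssim 1$.

\smallskip
\noindent\emph{Step 4: values on $S$.} By Lemma \ref{lem:dense} and the differentiation theorem, $\sigma$-a.e.\ $x$ lies in a cube $Q$ with $\mu(Q) \ge \frac12 c_0 w(x) \ell(Q)^n$. Thus $\psi_k(x) = 1$ if $2^{nk} < \frac12 c_0 w(x)$. If $\psi_k(x) > 0$, then $x \in 3Q$ for some $Q \in \Ec_k$, and so $2^{nk} \lesssim Mw(x) \le Kw(x)$. It follows that \eqref{eq:u} is a finite sum at $\sigma$-a.e.\ $x$, and that
\[
|(n \log 2)\, u(x) - \log w(x)| \le C(n,K).
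\]
Fix such an $x$ that also satisfies the conclusion of Lemma \ref{lem:sparse} with some $\rho$. For a.e.\ $X \in B(x,\rho)$,
\[
|u(X) - u(x)| \le \sum_{Q \in \Fc} |\varphi_Q(X) - \varphi_Q(x)| \lesssim \frac{|X - x|}{\rho} + h_\rho(X).
\]
Here the cubes with $\ell(Q) \le \rho$ are handled using $h_\rho(x) = 0$. For each larger side length $\ell$ there are boundedly many non-zero terms, each at most $|X - x|/\ell$. Since $h_\rho^*(x) = 0$, we conclude that $u^*(x) = u(x)$. The function $(n \log 2)\, u$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
If $\|f\|_{\JN} = 0$, we take $u$ constant. Otherwise we may assume that $\|f\|_{\JN} = 1/2$. Let $w_1, w_2$ be given by Lemma \ref{lem:factor}, and let $u_1, u_2$ be the corresponding functions from Lemma \ref{lem:log}. Then
\[
f_0 \coloneqq f - 2u_1^* + 2u_2^*
\]
is defined $\sigma$-a.e., and $\|f_0\|_{L^\infty(\sigma)} \lesssim_A 1$. By Lemma \ref{lem:bounded}, there is $u_0$ with $[u_0] \lesssim_A 1$ and $u_0^* = f_0$ $\sigma$-a.e. We take $u \coloneqq u_0 + 2u_1 - 2u_2$.
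\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bmo}]
By Lemma \ref{lem:jn}, it suffices to consider $f \in \JN(\sigma)$. Apply Proposition \ref{prop:global} with $S = \partial_+\Omega$, and let $V$ be the regularization of $u$. Lemma \ref{lem:reg} gives i)--iii).
\end{proof}

\begin{remark}
If $\Hc^n\lfloor_{\pom}$ is upper $n$-ADR, we may take $S = \pom$ instead. In particular, Theorem \ref{thm:bmo} holds for the usual space $\BMO(\pom)$ in every open set with $n$-ADR boundary.
\end{remark}

\section{Traces: proof of Theorem \ref{thm:trace} and Corollary \ref{cor:corkscrew}}\label{sec:trace}

The estimate that we need is a John--Nirenberg inequality on a lower dimensional set. For related inequalities with Hausdorff content, see Chen and Spector \cite{CS}.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Since $\Hc^n\lfloor_E$ is locally finite, we have $|E| = 0$, and so $\partial_+\Omega = \pom = E$. Theorem \ref{thm:bmo} gives one direction. For the other, let $V$ have approximate limit $f$ $\sigma$-a.e., with $\Cc(V) \le 1$. We must show that $\|f\|_{\JN} \lesssim_A 1$. We regard $V$ as a function defined a.e.\ on $\ree$. Until the last step, all balls are centered on $E$.

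For all but countably many $t$ we have $\sigma(\{f = t\}) = 0$. For these $t$, the set $\{V > t\}$ has density $0$ or $1$ at $\Hc^n$-a.e.\ point of $E$. Hence (P1) and (P2) give, for every ball $B$ of radius $r$,
\begin{equation}\label{eq:levels}
\int_\R P(\{V > t\};B) \, dt = \int_\R P(\{V > t\};B \setminus E) \, dt = \iint_{B \cap \Omega} |\nabla V| \, dY \le r^n.
\end{equation}
Let $m_B$ be a median of $V$ on $B$ with respect to Lebesgue measure. Applying (P3) to the level sets and integrating in $t$, we get
\begin{equation}\label{eq:osc}
\fint_B |V - m_B| \, dY \lesssim 1.
\end{equation}
It follows that $|m_B - m_{2B}| \lesssim 1$, and so $\fint_{2B} |V - m_B| \, dY \lesssim 1$. For $s \ge 0$, define
\[
\phi(s) \coloneqq \sup_{x \in E,\, r > 0} \frac{1}{r^n}\, \sigma\big( \{y \in B(x,r) \colon |f(y) - m_{B(x,r)}| > s\} \big) \le A.
\]

Fix a ball $B$ of radius $r$ and a large constant $K = K(n)$. By \eqref{eq:levels} for $2B$, there is $t \in (K,2K)$ such that $G \coloneqq \{|V - m_B| > t\}$ satisfies $P(G;2B) \lesssim r^n/K$. By Chebyshev's inequality, $|G \cap 2B| \le \frac12 |B|$ if $K$ is large. Let $Z$ be the set of those $y \in B \cap E$ at which $V$ has approximate limit $f(y)$ and $|f(y) - m_B| > 2K$. Then $G$ has density $1$ at each point of $Z$. Lemma \ref{lem:boxing}, with $U = 2B$ and $\rho = r$, gives balls $B_i$ centered on $E$, of radii $r_i$, such that
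\[
Z \subset \bigcup_i 5B_i, \qquad \sum_i r_i^n \lesssim \frac{r^n}{K},
\]
and such that $|V - m_B| \le 2K$ on half of each $B_i$. By \eqref{eq:osc} for $5B_i$, the last property implies that $|m_{5B_i} - m_B| \le 2K + C(n) \le 3K$. Therefore
\[
\sigma(B \cap \{|f - m_B| > s + 3K\}) \le \sum_i \sigma(5B_i \cap \{|f - m_{5B_i}| > s\}) \le \frac{C(n)}{K}\, \phi(s)\, r^n.
\]
For $K$ large, this yields $\phi(s + 3K) \le \frac12 \phi(s)$, and hence $\phi(s) \le 2A \cdot 2^{-s/(3K)}$. Every ball that meets $E$ lies in a ball of twice the radius centered on $E$. Thus \eqref{eq:tail} holds with $C_0 \lesssim A$ and $\lambda \approx 1$, which completes the proof.
\end{proof}

\begin{remark}
The necessity of $f \in \JN(\sigma)$ uses that $\Omega$ is the whole complement of $E$. In other open sets, the space of boundary values also depends on the connectivity of $\Omega$, and we do not characterize it here. For example, if $\Omega$ is the union of two balls with disjoint closures, a locally constant $V$ has $\Cc(V) = 0$, while its boundary values need not be constant.
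\end{remark}

\begin{lemma}\label{lem:porous}
Suppose that $\Omega$ satisfies the corkscrew condition. If $V$ is measurable and tends to $c$ at $x \in \pom$ in the cones of every aperture, then $V$ has approximate limit $c$ at $x$.
\end{lemma}

\begin{proof}
By the corkscrew condition, there is $k \ge 1$ such that every small dyadic cube $Q$ has a descendant $Q'$ with $\ell(Q') = 2^{-k} \ell(Q)$ and $\dist(Q',\pom) \ge \ell(Q')$. Repeating this in the other descendants of the same generation, we get
\[
|\{Y \in Q \colon \delta(Y) < 2^{-jk} \ell(Q)\}| \le (1 - 2^{-k(n+1)})^j |Q|, \qquad j \ge 1.
\]
Hence there are $C, \gamma > 0$ such that, for all $m > 1$ and all small $r$,
\[
|(B(x,r) \cap \Omega) \setminus \Gamma^m(x)| \le |\{Y \in B(x,r) \colon \delta(Y) \le r/m\}| \le C m^{-\gamma} r^{n+1}.
\]
So the upper density of $\{Y \in \Omega \colon |V(Y) - c| > \eps\}$ at $x$ is $O(m^{-\gamma})$ for every $m$, and it must be $0$.
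\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:corkscrew}]
The corkscrew condition gives $\partial_+\Omega = \pom$. Part i) follows from Theorem \ref{thm:bounded} and Lemma \ref{lem:porous}. In part ii), every $f \in \BMO(E)$ is extendable by Theorem \ref{thm:bmo}. Conversely, an extendable $f$ belongs to $\JN(\sigma)$ by Lemma \ref{lem:porous} and Theorem \ref{thm:trace}. Since $t \le e^t - 1$, condition \eqref{eq:jn} gives $\int_B |f - c_B| \, d\sigma \le \lambda r^n$. For balls centered on $E$ with $r \le 2\diam(E)$, the lower ADR bound gives $r^n \le C\sigma(B)$, and larger balls give no new surface balls. Thus $f \in \BMO(E)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lp}}\label{sec:lp}

Splitting $f$ into its positive and negative parts, we may assume that $0 \le f < \infty$. Fix $q \in (1,p)$ and set $M_q f \coloneqq (M f^q)^{1/q}$. Since $M$ is bounded on $L^{p/q}(\sigma)$, we have $\|M_q f\|_{L^p(\sigma)} \lesssim_{A,p,q} \|f\|_{L^p(\sigma)}$.

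For $k \in \Z$, let $G_k \coloneqq \{2^{k-1} < f \le 2^k\}$, and let $u_k$ be given by Lemma \ref{lem:bounded} for the function $2^{-k} f 1_{G_k}$. Note that $M1_{G_k} \le 2^{q(1-k)} (M_q f)^q$. Thus, for every ball $B = B(X,r)$,
\[
\frac{|Du_k|(B)}{r^n} + \fint_B u_k \, dY \lesssim_{A,q} a_k(X) \coloneqq \min\big( 1,\ 2^{-kq} M_q f(X)^q \big).
\]
Since $q > 1$, we have $\sum_k 2^k a_k(X) \lesssim_q M_q f(X)$. As $M_q f$ is finite at some point, the series $u \coloneqq \sum_k 2^k u_k$ converges in $L^1_\loc(\ree)$, and
\begin{equation}\label{eq:lp}
\frac{|Du|(B(X,r))}{r^n} + \fint_{B(X,r)} |u| \, dY \lesssim_{A,q} M_q f(X) \qquad \text{for all } X \text{ and } r.
\end{equation}

For $\sigma$-a.e.\ $x$, we have $M_q f(x) < \infty$ and $u_k^*(x) = 2^{-k} f(x) 1_{G_k}(x)$ for all $k$. Fix such an $x$. For large $N$, the sum $\sum_{|k| \le N} 2^k u_k$ has Lebesgue value $f(x)$ at $x$. The averages of the remaining part over the balls $B(x,r)$ are bounded, uniformly in $r$, by a constant times $\sum_{|k| > N} 2^k a_k(x)$, which tends to $0$ as $N \to \infty$. Hence $u^*(x) = f(x)$.

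Let $V$ be the regularization of $u$. It converges to $f$ at $\sigma$-a.e.\ point by Lemma \ref{lem:reg} iv). By \eqref{eq:lp} and Lemma \ref{lem:reg} ii) and iii), both maximal functions in Theorem \ref{thm:lp} are bounded pointwise on $\pom$ by a constant times $M_q f$. This completes the proof. \qed

\end{document}
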